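\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\vare}{\varepsilon}
\newcommand{\INARp}{\textup{INAR($p$)}}
\newcommand{\distr}{\stackrel{\cL}{\longrightarrow}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Pro}{Proposition.}[section]
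\newtheorem{Def}{Definition.}[section]
\theorembodyfont{\rm}
\newtheorem{Rem}{Remark.}[section]

\begin{document}

\begin{center}
{\bfseries\Large A pathwise proof of the limit theorem\\[1mm]
for unstable \INARp\ processes}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J80, 60F17.}
\footnote{\textit{Key words and phrases\/}: unstable \INARp\ processes,
squared Bessel processes, Lamperti representation.}

\vspace*{-8mm}

\begin{abstract}
A short proof is given of the theorem of Barczy, Isp\'any and Pap that a rescaled primitive unstable \INARp\ process converges weakly to a squared Bessel process. The process is written as a function of its innovations and of $p$ Bernoulli random walks, and the limit is deduced from Donsker's theorem by a deterministic comparison argument. No moment estimates, Lindeberg condition or diffusion approximation theorem are needed. The proof requires only a finite mean of the innovations, instead of a finite second moment.
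\end{abstract}

\section{Introduction}

Integer-valued autoregressive (INAR) models describe time series of counts by using binomial thinning in place of multiplication. The first order model goes back to McKenzie \cite{McK} and to Al-Osh and Alzaid \cite{AA}, and the model of order $p$ considered here is that of Du and Li \cite{DL}. It is called unstable when its coefficients add up to $1$. Barczy, Isp\'any and Pap \cite[Theorem 3.1]{BIP} proved that a primitive unstable \INARp\ process with zero start and square integrable innovations has a squared Bessel process as its scaling limit. This is the counterpart of a theorem of Wei and Winnicki \cite{WW} on critical Galton--Watson processes with immigration. It is used in unit root inference for counts, for instance by Lu and Isp\'any \cite{LI}.

The proof in \cite{BIP} rests on a theorem of Isp\'any and Pap \cite{IP10} on the convergence of step processes to a diffusion. To apply it, one estimates moments by Perron--Frobenius theory and verifies a conditional variance condition and a conditional Lindeberg condition. This gives the limit of the martingale part, from which the process is recovered by an extended continuous mapping theorem. Isp\'any and Pap \cite{IP14} generalized the result to primitive multi-type branching processes. Their proof has the same steps, and it shortens the Lindeberg step by assuming fourth moments. In the single-type case the same method is used by Barczy, Bezd\'any and Pap \cite{BBP} and, for dependent immigration, by Sharipov \cite{Sha}. Related limits for Hawkes and Crump--Mode--Jagers processes were obtained by Xu \cite{Xu}.

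In this paper we give a proof which needs none of these steps. Both the \INARp\ process and its limit are driven by a noise evaluated at the cumulative population size. The noise consists of random walks in the first case and is a Wiener process in the second. We show, path by path, that convergence of the noise forces convergence of the populations. The reason is simple. If two populations driven by the same noise reach the same cumulative size at different times, then the later one has received more immigrants, and so it grows faster at that point. Hence neither can overtake the other once the other is given a head start.

The time change method is not new. It originates with Lamperti \cite{Lam} and is developed in Ethier and Kurtz \cite[Chapter 6]{EK}. The closest earlier work is that of Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU13}, \cite{CPU17}. They represent branching processes with immigration by time-changed random walks, prove that strictly increasing immigration gives uniqueness for the single-type limiting equation, and derive limit theorems from its stability. Comparison with a time-shifted solution appears in \cite[Lemma 1]{CPU17}. Pathwise equations of this kind for square-root processes are also studied by McCrickerd \cite{McC} and, with convolution kernels, by Abi Jaber, Attal and S{\o}jmark \cite{AAS}.

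The limit theorems of \cite{CPU13} and \cite{CPU17} do not apply directly when $p\geq2$. In the $p$-type description of the model, an individual passes to the next type with probability one. The corresponding walk is $\ell\mapsto\ell$, and it diverges under diffusive scaling. What we add is the identity \eqref{filter}, which absorbs the lags into a summable filter, and a way of comparing the discrete process directly with its limit. The comparison uses the discrete process only at times when its cumulative size equals a value taken by that of the limit. Therefore neither an a priori bound nor a compactness argument in a function space is required. No result of the papers discussed above is used in the proof.

Section \ref{model} introduces the model and its random walk representation. Section \ref{conv} states the limit theorem and the deterministic proposition behind it, and Section \ref{proof} proves both. The Appendix states the textbook results that we use.

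\section{The \INARp\ model}\label{model}

We write $\NN=\{1,2,\ldots\}$, $\ZZ_+=\NN\cup\{0\}$, $\RR_+=[0,\infty)$ and $x^+=\max\{x,0\}$. Empty sums are zero.

\begin{Def}
Fix $p\in\NN$ and $\alpha_1,\ldots,\alpha_p\in[0,1]$. Take mutually independent random variables $\xi_{k,i,j}$ and $\vare_k$, where $k,j\in\NN$ and $1\leq i\leq p$, such that $\xi_{k,i,j}$ is Bernoulli with mean $\alpha_i$, and the innovations $\vare_k$ have a common distribution on $\ZZ_+$. The zero start \INARp\ process is defined by $X_k=0$ for $k\leq0$ and
\begin{equation}\label{INAR}
 X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-i}}\xi_{k,i,j}+\vare_k,\qquad k\in\NN.
\end{equation}
It is unstable if $\alpha_1+\cdots+\alpha_p=1$, and primitive if $\alpha_p>0$ and $\gcd\{i:\alpha_i>0\}=1$.
\end{Def}

From now on the coefficients are those of a primitive unstable process, and
\[
 m:=\sum_{i=1}^p i\alpha_i>0,\qquad
 \sigma_\alpha^2:=\sum_{i=1}^p\alpha_i(1-\alpha_i).
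\]
In the notation of \cite{BIP}, $m=\varphi'(1)$, where $\varphi(\lambda)=\lambda^p-\alpha_1\lambda^{p-1}-\cdots-\alpha_p$.

Instead of taking new Bernoulli sequences at every step, one can keep a single sequence for each lag and read it in consecutive blocks. Given non-negative integers $\eta_{i,j}$ and $\vare_k$, where $1\leq i\leq p$ and $j,k\in\NN$, put $X_k=C_k=0$ for $k\leq0$ and
\begin{equation}\label{blocks}
 X_k=\sum_{i=1}^p\ \sum_{j=C_{k-i-1}+1}^{C_{k-i}}\eta_{i,j}+\vare_k,
 \qquad C_k=X_1+\cdots+X_k,\qquad k\in\NN.
\end{equation}

\begin{Pro}\label{law}
Suppose that the $\eta_{i,j}$ are Bernoulli variables with mean $\alpha_i$, independent of each other and of the innovations. Then \eqref{INAR} and \eqref{blocks} define processes with the same law.
\end{Pro}

\noindent\textbf{Proof.}
Fix $z_1,\ldots,z_K\in\ZZ_+$ and put $z_k=0$ for $k\leq0$. For either recursion, the event $\{X_1=z_1,\ldots,X_K=z_K\}$ is the intersection of the $K$ events obtained by substituting these values into the first $K$ equations. After the substitution the ranges of summation are deterministic. The $K$ events involve disjoint sets of variables, so they are independent. In both recursions the $k$th event says that $z_k$ is the sum of $\vare_k$ and of independent binomial variables with parameters $(z_{k-i},\alpha_i)$, $1\leq i\leq p$. Hence the two probabilities agree.
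\proofend

\medskip

With \eqref{blocks} we associate, for $\ell\in\ZZ_+$ and $k\in\ZZ$,
\begin{equation}\label{SIY}
 S_i(\ell):=\sum_{j=1}^{\ell}(\eta_{i,j}-\alpha_i),\qquad
 I_k:=\sum_{j=1}^k\vare_j,\qquad
 Y_k:=\sum_{i=1}^pS_i(C_{k-i})+I_k.
\end{equation}
In particular, $I_k=Y_k=0$ for $k\leq0$. The next proposition comes from the usual device of factoring the unit root out of the autoregressive polynomial. It is the only place where primitivity is used.

\begin{Pro}\label{rep}
There is an absolutely summable real sequence $(h_j)_{j\in\ZZ_+}$, depending only on $\alpha_1,\ldots,\alpha_p$, such that $\sum_{j=0}^\infty h_j=1/m$ and every solution of \eqref{blocks} satisfies
\begin{equation}\label{filter}
 X_k=\sum_{j=0}^\infty h_jY_{k-j},\qquad k\in\ZZ.
\end{equation}
\end{Pro}

\noindent\textbf{Proof.}
Adding the first $k$ equations in \eqref{blocks} gives $C_k=\sum_{i=1}^p\alpha_iC_{k-i}+Y_k$. Since the $\alpha_i$ add up to $1$,
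\[
 Y_k=\sum_{i=1}^p\alpha_i(C_k-C_{k-i})
    =\sum_{i=1}^p\alpha_i(X_k+X_{k-1}+\cdots+X_{k-i+1}).
\]
Thus $\sum_kY_kz^k=b(z)\sum_kX_kz^k$ as formal power series, where
\[
 b(z):=\sum_{i=1}^p\alpha_i(1+z+\cdots+z^{i-1}).
\]
Suppose that $b(z)=0$ for some complex $z$ with $|z|\leq1$. Then $\sum_i\alpha_i(1-z^i)=(1-z)b(z)=0$. Taking real parts shows that $z^i=1$ whenever $\alpha_i>0$, so $z=1$ by primitivity. This is impossible, since $b(1)=m>0$. Hence the Taylor series $1/b(z)=\sum_jh_jz^j$ has radius of convergence greater than $1$, and its coefficients have the required properties.
\proofend

\section{Convergence of unstable \INARp\ processes}\label{conv}

Let $\DD$ be the space of real c\`adl\`ag functions on $\RR_+$ with the Skorokhod topology, and let $\CC$ be the space of real continuous functions on $\RR_+$ with the topology of locally uniform convergence. Both are Polish spaces. For a continuous limit, convergence in $\DD$ is the same as locally uniform convergence. Weak convergence in $\DD$ is denoted by $\distr$.

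The following is Theorem 3.1 of \cite{BIP}, with the assumption $\EE(\vare_1^2)<\infty$ weakened to $\EE(\vare_1)<\infty$.

\begin{Thm}\label{main}
Consider a primitive unstable zero start \INARp\ process $(X_k)$ with $\mu_\vare:=\EE(\vare_1)<\infty$, and put $\cX^n_t:=n^{-1}X_{\nt}$ for $t\in\RR_+$, $n\in\NN$. Then $\cX^n\distr\cX$ as $n\to\infty$. Here $\cX$ is the unique strong solution of
\begin{equation}\label{SDE}
 \dd\cX_t=\frac1m\Bigl(\mu_\vare\,\dd t+\sqrt{\sigma_\alpha^2\cX_t^+}\,\dd\cW_t\Bigr),
 \qquad \cX_0=0,
\end{equation}
driven by a standard Wiener process $\cW$.
\end{Thm}

\begin{Rem}\label{timechange}
The process $\cX$ is well defined by Theorem \ref{YW}. Apply Theorem \ref{DDS} to the local martingale $\int_0^t\sqrt{\cX_s^+}\,\dd\cW_s$. It gives a standard Wiener process $\cB$ such that, almost surely,
\begin{equation}\label{TC}
 m\cX_t=\sigma_\alpha\,\cB\Bigl(\int_0^t\cX_s^+\,\dd s\Bigr)+\mu_\vare t,\qquad t\in\RR_+.
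\end{equation}
This equation also shows that $\cX\geq0$. Indeed, if $\cX_t<0$ and $\tau$ is the last zero of $\cX$ before $t$, then the integral is constant on $[\tau,t]$, and we get the contradiction $m\cX_t=\mu_\vare(t-\tau)\geq0$. So the positive part can be dropped from \eqref{TC}.
\proofend
\end{Rem}

Equations \eqref{SIY} and \eqref{filter} form a discrete version of \eqref{TC}. Theorem \ref{main} will follow from the next statement, in which nothing is random.

\begin{Pro}\label{det}
For each $n\in\NN$, let $X^n$, $C^n$, $S_i^n$, $I^n$ and $Y^n$ be defined by \eqref{blocks} and \eqref{SIY} from some non-negative integers $\eta^n_{i,j}$ and $\vare^n_k$. Suppose that
\begin{equation}\label{input}
 n^{-1}S^n_i(\lfloor n^2t\rfloor)\to f_i(t),\quad 1\leq i\leq p,
 \qquad\text{and}\qquad n^{-1}I^n_{\nt}\to\mu t
\end{equation}
locally uniformly in $t\in\RR_+$, where $f_1,\ldots,f_p\in\CC$ and $\mu>0$. Put $f:=f_1+\cdots+f_p$, and let $x\in\CC$ satisfy
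\begin{equation}\label{ODE}
 x(t)\geq0,\qquad m\,x(t)=f\Bigl(\int_0^tx(s)\,\dd s\Bigr)+\mu t,\qquad t\in\RR_+.
\end{equation}
Then the functions $x_n(t):=n^{-1}X^n_{\nt}$ converge to $x$ locally uniformly.
\end{Pro}

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent\textbf{Proof of Proposition \ref{det}.}
Put
\[
 c_n(t):=\int_0^tx_n(s)\,\dd s,\qquad c(t):=\int_0^tx(s)\,\dd s.
\]
These functions are continuous and non-negative, with right derivatives $x_n$ and $x$.

\medskip

\noindent\textsf{Step 1: the discrete equation in the limit.}
Let $t_n,t,a\in\RR_+$. We show that, along any subsequence,
\begin{equation}\label{local}
 t_n\to t\ \text{ and }\ c_n(t_n)\to a
 \qquad\text{imply}\qquad m\,x_n(t_n)\to f(a)+\mu t.
\end{equation}
Write $k=k(n):=\lfloor nt_n\rfloor$. Then $k=O(n)$ and
\[
 C^n_{k-1}\leq n^2c_n(t_n)\leq C^n_k,
\]
so $C^n_{k-1}=O(n^2)$. For $\ell\leq k$, the definition of $Y^n_\ell$ evaluates the walks $S^n_i$ only at points of $[0,C^n_{k-1}]$. Hence \eqref{input} and then \eqref{filter} give
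\begin{equation}\label{bound}
 \max_{\ell\leq k}|Y^n_\ell|=O(n),\qquad \max_{\ell\leq k}X^n_\ell=O(n).
\end{equation}
For each fixed $r\in\NN$ it follows that
\[
 0\leq n^2c_n(t_n)-C^n_{k-r}\leq X^n_{k-r+1}+\cdots+X^n_k=O(n),
\]
and thus $n^{-2}C^n_{k-r}\to a$. Using \eqref{input} again, we obtain for each fixed $j\in\ZZ_+$
\[
 n^{-1}Y^n_{k-j}=\sum_{i=1}^pn^{-1}S^n_i(C^n_{k-j-i})+n^{-1}I^n_{(k-j)^+}\to f(a)+\mu t.
\]
By \eqref{bound} and $\sum_j|h_j|<\infty$, dominated convergence applies to the series $x_n(t_n)=\sum_jh_j\,n^{-1}Y^n_{k-j}$. Since $\sum_jh_j=1/m$, this proves \eqref{local}.

\medskip

\noindent\textsf{Step 2: comparison.}
Fix $T,\delta>0$. We show that, for all sufficiently large $n$,
\begin{equation}\label{sandwich}
 c_n(t)\leq c(t+\delta)\qquad\text{and}\qquad c(t)\leq c_n(t+\delta),\qquad t\in[0,T].
\end{equation}
We use the following observation. If $g$ is continuous and right differentiable, and $g(0)\leq0<g(s)$ for some $s>0$, then the right derivative of $g$ at its last zero in $[0,s]$ is non-negative.

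Suppose that the first inequality fails for infinitely many $n$. For these $n$, the observation with $g=c_n-c(\cdot+\delta)$ gives $t_n\in[0,T]$ such that
\[
 c_n(t_n)=c(t_n+\delta),\qquad x_n(t_n)\geq x(t_n+\delta).
\]
Pass to a subsequence along which $t_n\to t$. Then $c_n(t_n)\to a:=c(t+\delta)$. Multiply the last inequality by $m$ and take limits, using \eqref{local} on the left and \eqref{ODE} on the right. This yields
\begin{equation}\label{absurd}
 f(a)+\mu t\geq f(a)+\mu(t+\delta),
\end{equation}
which is false because $\mu\delta>0$.

If the second inequality fails for infinitely many $n$, then $g=c-c_n(\cdot+\delta)$ gives $t_n\in[0,T]$ such that
\[
 c(t_n)=c_n(t_n+\delta),\qquad x(t_n)\geq x_n(t_n+\delta).
\]
Along a subsequence, $t_n\to t$ and $c_n(t_n+\delta)\to a:=c(t)$. Now use \eqref{ODE} on the left, and \eqref{local} at the times $t_n+\delta$ on the right. We arrive at \eqref{absurd} again, so \eqref{sandwich} is proved.

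\medskip

\noindent\textsf{Step 3: conclusion.}
By \eqref{sandwich}, we have $c((t-\delta)^+)\leq c_n(t)\leq c(t+\delta)$ on $[0,T]$ for large $n$. Since $c$ is continuous and $T,\delta$ are arbitrary, $c_n\to c$ locally uniformly. So if $t_n\to t$ along any subsequence, then $c_n(t_n)\to c(t)$, and \eqref{local} and \eqref{ODE} give $x_n(t_n)\to x(t)$. As $x$ is continuous, this is equivalent to locally uniform convergence of $x_n$ to $x$.
\proofend

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.}
If $\mu_\vare=0$, then $\cX^n=0$ almost surely and the zero process solves \eqref{SDE}, so the assertion holds. Let $\mu_\vare>0$. By Proposition \ref{law}, we may assume that $(X_k)$ is given by \eqref{blocks}.

By the strong law of large numbers and monotonicity in $t$, almost surely $n^{-1}I_{\nt}\to\mu_\vare t$ locally uniformly. Together with Theorem \ref{Donsker} and independence, this shows that
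\[
 Z^n:=\bigl(n^{-1}S_1(\lfloor n^2t\rfloor),\ldots,n^{-1}S_p(\lfloor n^2t\rfloor),
            \,n^{-1}I_{\nt}\bigr)_{t\in\RR_+}
\]
converges weakly in the product space $\DD^{p+1}$ to $(\cB_1(t),\ldots,\cB_p(t),\mu_\vare t)_{t\in\RR_+}$. Here the $\cB_i$ are independent Wiener processes with variance parameters $\alpha_i(1-\alpha_i)$, which may be zero.

By Theorem \ref{coupling}\,(i), we can replace the $Z^n$ and their limit by copies for which the convergence is almost sure. It is then locally uniform, since the limit is continuous. The increments of the $n$th copy determine variables $(\eta^n_{i,j},\vare^n_k)$ with the same joint law as $(\eta_{i,j},\vare_k)$. Thus \eqref{input} holds almost surely with $f_i=\cB_i$ and $\mu=\mu_\vare$, and the function $x_n$ built from these variables has the law of $\cX^n$.

The sum $f=\cB_1+\cdots+\cB_p$ has the law of the process $\sigma_\alpha\cB$ of Remark \ref{timechange}. By Theorem \ref{coupling}\,(ii), an extension of the probability space carries a continuous process $x$ such that $(f,x)$ has the law of $(\sigma_\alpha\cB,\cX)$. The pairs satisfying \eqref{ODE} form a closed subset of $\CC^2$, so by Remark \ref{timechange} the pair $(f,x)$ satisfies \eqref{ODE} almost surely. Proposition \ref{det} now gives $x_n\to x$ locally uniformly, almost surely. Hence $\cX^n\distr\cX$.
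\proofend

\begin{Rem}
The same proof gives two extensions. First, the variables $\xi_{k,i,j}$ may have any distribution on $\ZZ_+$, depending only on $i$, with mean $\alpha_i$ and finite variance $v_i$. One gives $\eta_{i,j}$ the same distribution and replaces $\sigma_\alpha^2$ by $v_1+\cdots+v_p$. For $p=1$ this is the zero start case of the theorem of Wei and Winnicki \cite{WW}. Second, the innovations may be any $\ZZ_+$-valued sequence, independent of the family $(\xi_{k,i,j})$, such that $I_k/k$ converges almost surely to a constant $\mu_\vare\in(0,\infty)$. In this case Proposition \ref{law} is applied conditionally on the innovations; its proof does not use that they are identically distributed.
\proofend
\end{Rem}

\section{Appendix}

Apart from the strong law of large numbers, we used the four classical results below. The first is needed already to state Theorem \ref{main}; see Ikeda and Watanabe \cite[Chapter IV, Example 8.2]{IW}.

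\begin{Thm}\label{YW}
Let $\beta,\gamma\in\RR_+$ and let $\cW$ be a standard Wiener process. The equation $\dd\cX_t=\beta\,\dd t+\gamma\sqrt{\cX_t^+}\,\dd\cW_t$, $\cX_0=0$, has a pathwise unique strong solution on $\RR_+$.
\end{Thm}

The second is due to Dambis, Dubins and Schwarz; see Revuz and Yor \cite[Chapter V, Theorem 1.7]{RY}.

\begin{Thm}\label{DDS}
Let $\cM$ be a continuous local martingale with $\cM_0=0$. On an extension of the probability space there is a standard Wiener process $\cB$ such that, almost surely, $\cM_t=\cB(\langle\cM\rangle_t)$ for all $t\in\RR_+$.
\end{Thm}

The third is Donsker's theorem; see Billingsley \cite[Theorem 14.1 and Section 16]{Bil}. For Theorem \ref{main} it is applied only to centered Bernoulli variables, with $N=n^2$.

\begin{Thm}\label{Donsker}
Let $\zeta_1,\zeta_2,\ldots$ be independent and identically distributed, with mean $0$ and variance $v\in\RR_+$. Then $\bigl(N^{-1/2}\sum_{j=1}^{\lfloor Nt\rfloor}\zeta_j\bigr)_{t\in\RR_+}\distr\sqrt v\,\cW$ as $N\to\infty$, where $\cW$ is a standard Wiener process.
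\end{Thm}

The last consists of Skorokhod's representation theorem and the transfer theorem; see Kallenberg \cite[Theorems 4.30 and 6.10]{Kal}.

\begin{Thm}\label{coupling}
For random elements of Polish spaces the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $Z^n$ converges weakly to $Z$, then some probability space carries copies of $Z^1,Z^2,\ldots$ and of $Z$ for which the convergence is almost sure.
\item[\textup{(ii)}] If $(U,V)$ is a random pair and $U'$ has the law of $U$, then an extension of the probability space of $U'$ carries a random element $V'$ such that $(U',V')$ has the law of $(U,V)$.
\end{enumerate}
\end{Thm}

\end{document}
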